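# Centrally symmetric intersections of congruent convex sets in spaces of constant curvature: the complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all pairs of closed convex sets with interior points in $S^d$, $\mathbb R^d$ and $H^d$, different from the whole space, whose congruent copies always have centrally symmetric intersections. They are the pairs of congruent balls and the pairs of Euclidean slabs. No smoothness, strict convexity, boundedness or finiteness is assumed. We also settle the corresponding question for small intersections, and remove the finiteness hypothesis from the classification for arbitrary symmetries in $H^2$. This solves three problems of Jerónimo-Castro and Makai.

## 1. Introduction

Let $X$ be $S^d$, $\mathbb R^d$ or $H^d$, with $d\ge2$, and let $G$ be its group of orientation-preserving isometries. A *domain* is a closed convex proper subset of $X$ with non-empty interior. On $S^d$, convex sets are traces of convex cones, and balls have radius at most $\pi/2$. An *overlap* of domains $K,L$ is a set $K\cap gL$, $g\in G$, with non-empty interior. A point of $K$ is *extreme* if it is not the midpoint of a non-degenerate segment in $K$.

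High [1] proved that a convex body in $\mathbb R^2$ is a disc if all intersections of its congruent copies are centrally symmetric. Jerónimo-Castro and Makai ([2], [4, Problem 1]) asked for all pairs of domains whose overlaps are centrally symmetric.

### Previously known results

**All dimensions, under regularity assumptions** ([3, Theorems 1 and 2], following [2]). Assume that every boundary point of $K$ and of $L$ lies on a ball contained in that domain. In $\mathbb R^d$, assume also that one domain has an extreme point. In $H^d$, assume also that both domains are locally supported at every boundary point by a positively curved equidistant hypersurface. These assumptions hold for $C^2_+$ domains.

Then all overlaps are centrally symmetric if and only if $K,L$ are congruent balls. All sufficiently small overlaps are centrally symmetric if and only if the following holds.

> **(U)** $K,L$ are congruent balls, or both are horoballs, or all components of $\partial K$ and $\partial L$ are hyperbolic equidistant hypersurfaces with the same distance $r>0$ from their base hyperplanes.

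A remark in [3] suggests that these statements might hold on $S^d$ without regularity, and on $H^d$ for strictly convex domains.

**Dimension two.** No smoothness is needed [4, Theorems 2–4]. However, if both domains in $H^2$ are bounded by lines, the number of lines is assumed finite. The pairs in $H^2$ whose overlaps all have some non-trivial symmetry are classified in [5, Theorem 5]. There, if both domains are bounded by hypercycles and lines, the number of these is assumed finite. Problem 2 of [4] and Problem 4 of [5] ask whether these finiteness hypotheses are necessary.

**Euclidean space.** The Euclidean case of Theorem 1 below was announced in [2, 3, 4], with the proof deferred to a paper in preparation. That statement is due to those authors. I know of no published proof, and include one.

### New results

**Theorem 1.** *All overlaps of two domains $K,L\subset X$ are centrally symmetric if and only if $K,L$ are congruent balls, or $X=\mathbb R^d$ and both are slabs (of arbitrary widths).*

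**Theorem 2.** *Let the domains $K,L\subset X$ have overlaps of arbitrarily small diameter. (This is automatic if one of them has an extreme point.) Then all overlaps of sufficiently small diameter are centrally symmetric if and only if* (U) *holds.*

The hypothesis of Theorem 2 excludes only the pairs for which the symmetry condition is vacuous, such as two half-spaces.

**Theorem 3.** *Let $K,L\subset H^2$ be domains bounded by hypercycles and lines. If every overlap is invariant under some non-trivial isometry, then $\partial K$ and $\partial L$ have at most two components each. Hence* [5, Theorem 5] *holds without its finiteness hypothesis.*

Theorem 1 solves Problems 1 and 2 of [4], and Theorem 3 solves Problem 4 of [5]. Theorems 1 and 2 go beyond the suggestion in [3], since strict convexity is not needed.

The idea of pushing two touching domains slightly into each other, and comparing them at the ends of the common normal, is taken from [2, 3], which build on [1]. There the centre of the overlap is located as the centre of its inscribed ball, which uses regularity. We replace that step by an inequality (Lemma 3.1). Hyperbolic domains without extreme points need a different method, since they may have no compact overlaps at all. We treat them by a measure-theoretic argument on $G$ in Section 5.

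## 2. Preliminaries

Let $k\in\{1,0,-1\}$ be the curvature of $X$. We use the model
$$X=\{(p_0,p')\in\mathbb R\times\mathbb R^d:\ p_0^2+k|p'|^2=1\},\qquad p_0>0\ \text{ if } k\le0,$$
in which isometries are linear. For $k=1,0,-1$, let $(\operatorname{cs}t,\operatorname{sn}t)$ be $(\cos t,\sin t)$, $(1,t)$, $(\cosh t,\sinh t)$ respectively. The reflection $\sigma_c$ in a point $c$ satisfies
$$p+\sigma_cp=2\operatorname{cs}(\operatorname{dist}(p,c))\,c.\tag{1}$$
Local facts about convex sets transfer from $\mathbb R^d$ through the projective chart $p\mapsto p'/p_0$.

A *normal* of $K$ at $x\in\partial K$ is the inner unit normal $\nu$ of a supporting hyperplane at $x$. The pair $(x,\nu)$ is a *support element*. In coordinates with $x=(1,0)$, put $f_\nu(p)=p'\cdot\nu$, so that $f_\nu\ge0$ on $K$. The normal is *entering* if the geodesic from $x$ in direction $\nu$ immediately enters $\operatorname{int}K$.

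A boundary point $x$ is *smooth* if its normal $\nu$ is unique. It is *regular* if, moreover, there is a self-adjoint map $W_x$ of the tangent hyperplane such that support elements $(x',\nu')$ with $x'\to x$ satisfy
$$\nu'-\nu=-W_x(x'-x)+o(|x'-x|).\tag{2}$$
Here $W_x$ is applied to the tangential part of $x'-x$. Its eigenvalues are the *principal curvatures*. By Alexandrov's theorem, the subdifferential of a convex function is differentiable almost everywhere, with symmetric derivative (see [6, Chapter 13]). Thus almost every boundary point is regular.

**Lemma 2.1.**

(a) *For every normal $\nu_0$ at $x\in\partial K$, there are an entering normal $\nu$ at $x$ and $\lambda>0$ with $f_\nu\ge\lambda f_{\nu_0}$ on $K$.*

(b) *If $K$ has an extreme point, there are a support element $(x,\nu)$ with $\nu$ entering and $a>0$ such that*
$$f_\nu(p)\ge a\operatorname{dist}(p,x)^2\quad\text{for all }p\in K\text{ near }x.\tag{3}$$

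*Proof.* (a) Let $T$ be the tangent cone at $x$. The normals are the unit vectors of the dual cone $T^*$. If $T^*\cap\operatorname{int}T=\emptyset$, separation gives $w\ne0$ that is non-negative on $T$ and non-positive on $T^*$. Then $w\in T^*$ and $|w|^2\le0$, which is absurd. So take $\nu_1\in T^*\cap\operatorname{int}T$, and normalize $\nu_1+\varepsilon\nu_0$ for small $\varepsilon>0$.

(b) In a projective chart, let $Q$ be a small closed Euclidean ball about an extreme point $o$. Then $o\notin\operatorname{conv}(K\cap\partial Q)$. By strict separation, a suitable distant point $q$ is farther from $o$ than from every point of $K\cap\partial Q$. Hence a point $x$ of $K\cap Q$ farthest from $q$ lies in $\operatorname{int}Q$. Near $x$, the set $K$ lies in a Euclidean ball with $x$ on its boundary. This gives (3) for some normal, and (a) gives it for an entering one. ∎

## 3. Pairs with an extreme point

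Let $(x,\nu)$ and $(y,\mu)$ be support elements of $K$ and $L$ with entering normals. Let $g\in G$ send $(y,\mu)$ to $(x,-\nu)$. Let $\gamma$ be the unit-speed geodesic from $x$ in direction $\nu$, and let $\tau_t=\sigma_{\gamma(t/2)}\sigma_x$ be the translation by $t$ along it. Put
$$C_t=K\cap\tau_tgL.$$

**Lemma 3.1.** *Suppose $x$ is an isolated point of $K\cap gL$. Then $C_t$ is an overlap for small $t>0$, and $\operatorname{diam}C_t\to0$ as $t\to0$. If $t$ is sufficiently small and $\sigma_cC_t=C_t$, then:*

(i) *if $k=1$ or* (3) *holds, then $\sigma_c=\sigma_{\gamma(t/2)}$, and $gL$ coincides with $\sigma_xK$ near $x$;*

(ii) *if $k=0$, then $c$ lies on the perpendicular bisector of $[x,\gamma(t)]$.*

*Proof.* Since the normals are entering, for small $t>0$ we have
$$x\in\operatorname{int}\tau_tgL,\qquad \gamma(t)\in\operatorname{int}K.\tag{4}$$
So $C_t$ is an overlap. Any fixed, sufficiently small sphere about $x$ misses $K\cap gL$. By compactness it misses $C_t$ for small $t$. As $C_t$ is connected, it shrinks to $x$.

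Now let $\sigma_cC_t=C_t$. We may take $c$ to be the midpoint of $[x,\sigma_cx]$, replacing $c$ by $-c$ on the sphere if necessary. Thus $c$ is close to $x$. Use coordinates $(p_0,u,z)\in\mathbb R\times\mathbb R^{d-1}\times\mathbb R$ with $\gamma(t)=(\operatorname{cs}t,0,\operatorname{sn}t)$. On $C_t$ we have
$$p_0\operatorname{sn}t-z\operatorname{cs}t\ge0,\qquad z\ge a|u|^2.$$
Here $a\ge0$ is independent of $t$, and can be taken positive if (3) holds. Write
$$c=(\rho\operatorname{cs}s,\ u,\ \rho\operatorname{sn}s),\qquad \rho=\sqrt{1-k|u|^2}.$$
By (1), $\sigma_cx=2\rho\operatorname{cs}(s)\,c-x$ and $\sigma_c\gamma(t)=2\beta c-\gamma(t)$, where $\beta=\rho\operatorname{cs}(t-s)$ is close to $1$. Apply the first inequality to $\sigma_cx$ and the second to $\sigma_c\gamma(t)$:
$$2\rho^2\operatorname{cs}(s)\operatorname{sn}(t-s)\ge\operatorname{sn}t,\qquad
2\rho^2\operatorname{cs}(t-s)\operatorname{sn}(s)\ge\operatorname{sn}t+4a\beta^2|u|^2.\tag{5}$$
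For $k=0$ these give $s=t/2$, proving (ii). In general, their sum gives
$$(k\operatorname{sn}t+2a\beta^2)\,|u|^2\le0.$$
Under the hypotheses of (i), the bracket is positive for small $t$. So $u=0$, and both inequalities in (5) are equalities. Subtracting them gives $\operatorname{sn}(t-2s)=0$, so $c=\gamma(t/2)$. By (4), $\sigma_c=\tau_t\sigma_x$ carries the germ of $K$ at $x$ to the germ of $\tau_tgL$ at $\gamma(t)$. This proves (i). ∎

**Proposition 3.2.** *If $K$ or $L$ has an extreme point, there are arbitrarily small overlaps. If, moreover, all sufficiently small overlaps are centrally symmetric, then* (U) *holds and both domains are $C^2_+$.*

*Proof.* The hypotheses are symmetric in $K,L$, so let $K$ have an extreme point. Fix $(x,\nu)$ as in Lemma 2.1(b). Take any $y\in\partial L$, an entering normal $\mu$ at $y$, and any $g\in G$ sending $(y,\mu)$ to $(x,-\nu)$. By (3), $x$ is isolated in $K\cap gL$. Lemma 3.1 gives the first assertion. Under the symmetry hypothesis it also gives
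$$gL=\sigma_xK\quad\text{near }x.\tag{6}$$

Choosing $y$ regular shows that $x$ is regular. Then (6) shows that *every* $y\in\partial L$ is regular, with the same principal curvatures as $x$. We may compose $g$ with any rotation about $\gamma$. Hence the self-adjoint map $W_x$ commutes with $SO(d-1)$, and so $W_x=\kappa I$ with $\kappa\ge0$.

Thus $\partial L$ is $C^1$, and by (2) the map $y\mapsto\mu(y)+\kappa y$ has zero derivative everywhere on it. On each component $M$ of $\partial L$ this map is a constant vector $w$. If $\kappa=0$, then $M$ lies in a hyperplane, contrary to (3) and (6). So $\kappa>0$.

For $k=0$ we get $|y-w/\kappa|=1/\kappa$ on $M$. For $k=\pm1$, with $\langle p,q\rangle=kp_0q_0+p'\cdot q'$, we get
$$\langle y,w\rangle=k\kappa,\qquad \langle w,w\rangle=1+k\kappa^2.$$
So $M$ lies in a sphere, horosphere or equidistant hypersurface of curvature $\kappa$. It is open and closed in that connected hypersurface, and hence equals it. In the first two cases, convexity makes $L$ the corresponding ball or horoball.

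Now $L$ has extreme points, so the same reasoning describes $\partial K$. Its constant curvature is again $\kappa$, the curvature at $x$. ∎

## 4. No extreme points: $\mathbb R^d$ and $S^d$

For $K\subset\mathbb R^d$, let $U_K$ be its lineality space and put $m(K)=\dim U_K$. For $K\subset S^d$, let $U_K$ be the lineality space of its cone and put $m(K)=\dim U_K-1$. In both cases $m(K)\le d-1$, and $K$ has no extreme point exactly when $m(K)\ge1$.

If $m(K)\ge1$, some supporting hyperplane meets $K$ in exactly a complete $m(K)$-dimensional plane $F$. In $\mathbb R^d$, take $F=x+U_K$, where $x$ is an exposed point of the line-free set $K\cap U_K^\perp$. On $S^d$, take $F=U_K\cap S^d$; this works because the cone is pointed modulo $U_K$. By Lemma 2.1(a), we can choose the hyperplane so that its normal at a point $x\in F$ is entering.

**Lemma 4.1.** *Let $k\ge0$, $m=m(K)\ge1$ and $n=m(L)\ge1$.*

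(a) *If $m+n\le d-1$, there are arbitrarily small overlaps that are not centrally symmetric.*

(b) *If $m+n\ge d$, the diameters of the overlaps have a positive lower bound.*

*Proof.* (a) Choose $F,x,\nu$ for $K$ and $F',y,\mu$ for $L$ as above. Let $H$ be the chosen supporting hyperplane of $K$. Since $m+n\le\dim H$, we can choose $g$ in Lemma 3.1 so that $F$ and $gF'$ have orthogonal tangent spaces at $x$. Then $x$ is isolated in $K\cap gL=F\cap gF'$.

Suppose that $t$ is small and $\sigma_cC_t=C_t$. By Lemma 3.1, $\sigma_cH=\tau_tH$. The set $C_t\cap H$ contains a neighbourhood of $x$ in $F$, and $C_t\cap\tau_tH\subset\tau_tgF'$. Hence $\sigma_cF\subset\tau_tgF'$. For $k=0$ this makes $F$ parallel to a subspace of $gF'$. For $k=1$ it gives $F=\sigma_xF\subset gF'$. Both contradict orthogonality.

(b) On $S^d$ we have $U_K\cap U_{gL}\ne0$, so every overlap contains antipodal points. In $\mathbb R^d$, if $U_K\cap U_{gL}\ne0$, the overlap contains a line. Otherwise $U_K\oplus U_{gL}=\mathbb R^d$. Then every translate of $U_K$ meets $gL$, so the overlap projects orthogonally onto all of $K\cap U_K^\perp$. ∎

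**Proposition 4.2.** *Let $k\ge0$. If neither domain has an extreme point and all overlaps are centrally symmetric, then $K,L$ are two hemispheres or two slabs.*

*Proof.* By Lemma 4.1(a), $j=m+n-d+1\ge1$. Suppose that, say, $m\le d-2$. Then $j\le m$ and $j\le n-1$. Move $L$ so that $U_K$ and $U_L$ contain a common $j$-dimensional subspace $J$. The sets $K'=K\cap J^\perp$ and $L'=L\cap J^\perp$ are domains in $\mathbb R^{d-j}$ or $S^{d-j}$, with
$$m(K')=m-j\ge0,\qquad m(L')=n-j\ge1,\qquad m(K')+m(L')=(d-j)-1.$$

Every overlap of $K',L'$ has the form $C\cap J^\perp$, where $C$ is an overlap of $K,L$ with $J\subset U_C$: extend the motion by the identity on $J$. We claim that this section is centrally symmetric. In $\mathbb R^d$ it is the projection of $C$, so this is clear. On $S^d$, let $c$ be a centre of $C$. By (1), one of $\pm c$ is interior to $C$, so $c\notin U_C$. For $v\in U_C$ we have $2(v\cdot c)c=v+\sigma_cv\in U_C$, so $v\cdot c=0$. Hence $c\in J^\perp$, which proves the claim.

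If $m(K')=0$, Proposition 3.2 makes $L'$ strictly convex, contrary to $m(L')\ge1$. If $m(K')\ge1$, we contradict Lemma 4.1(a).

Hence $m=n=d-1$, so the domains are hemispheres, slabs or half-spaces. A Euclidean half-space meets a non-parallel slab or half-space in a set that contains a ray but no line parallel to it. Such a set has no centre. ∎

## 5. No extreme points: $H^d$

Let $\langle p,q\rangle=-p_0q_0+p'\cdot q'$. Normals are unit spacelike vectors, and
$$f_\nu(p)=\langle p,\nu\rangle,\qquad \sigma_cp=-p-2\langle p,c\rangle c.$$
For $v\in T_cX$, define
$$\xi_vp=\langle p,v\rangle c-\langle p,c\rangle v.$$
This Killing field generates the translations along the geodesic through $c$ in direction $v$.

The connected group $G$ acts transitively on the $d$-dimensional manifold of unit spacelike vectors. "Null" refers to Haar measure or to volume. Recall that a non-zero analytic function on $G$ vanishes only on a null set.

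**Lemma 5.1.** *Let $a,b,a',b'$ be unit spacelike vectors. The analytic function $g\mapsto\langle a,gb\rangle$ is non-constant. It equals $g\mapsto\langle a',gb'\rangle$ only if $(a',b')=\pm(a,b)$.*

*Proof.* The first claim follows from transitivity. If the functions agree, replace $g$ by $gh$, where $h\in G$ fixes $b$. This gives $\langle a',g(hb'-b')\rangle=0$ for all $g$, so $hb'=b'$. The stabilizer of $b$ fixes only multiples of $b$. Thus $b'=\pm b$, and then $a'=\pm a$ with the same sign. ∎

**For the rest of this section, $K,L\subset H^d$ are domains without extreme points.**

### 5.1. Local centres of one domain

For a regular point $x\in\partial K$ with normal $\nu$, put
$$Z_x=\{c\in\operatorname{int}K:\ \sigma_cK=K\text{ near }\sigma_cx\},\qquad
\eta_x(c)=\frac{\langle c,\nu\rangle}{|\langle c,x\rangle|}.$$
Define $Z_y$ and $\eta_y$ in the same way for regular $y\in\partial L$.

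**Lemma 5.2.** *Let $c\in Z_x$, and let points $c_j\in Z_x\setminus\{c\}$ tend to $c$ with limiting unit direction $v$. Then $\langle\xi_vx,\nu\rangle=0$, and $\eta_x(c)$ is a positive principal curvature at $x$.*

*Consequently $Z_x$ is null, and $Z_x\cap\{\eta_x<\delta\}$ is countable for small $\delta>0$.*

*Proof.* The pairs $\sigma_{c_j}(x,\nu)$ are support elements of $K$ tending to $\sigma_c(x,\nu)$. The map $\sigma_c$ carries the germ of $K$ at $\sigma_cx$ to its germ at $x$. So, with $t_j=\operatorname{dist}(c,c_j)$, the pair
$$\sigma_c\sigma_{c_j}(x,\nu)=(x,\nu)-2t_j(\xi_vx,\xi_v\nu)+o(t_j)$$
is a support element of $K$ for large $j$. Hence the non-zero vector $\xi_vx$ is tangent to $\partial K$, and (2) gives $\xi_v\nu=-W_x\xi_vx$. Tangency says that
$$\langle x,v\rangle\langle c,\nu\rangle=\langle x,c\rangle\langle v,\nu\rangle.\tag{7}$$
Substituting (7) in the definition of $\xi_v\nu$ gives $\xi_v\nu=-\eta_x(c)\,\xi_vx$. Thus $\eta_x(c)$ is an eigenvalue of $W_x$. It is positive because $c\in\operatorname{int}K$.

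If $\delta$ is smaller than every positive eigenvalue of $W_x$, then all points of $Z_x\cap\{\eta_x<\delta\}$ are isolated in $Z_x$. So this set is countable.

Finally, (7) says that $v$ is orthogonal to the non-zero vector $\langle c,\nu\rangle x-\langle x,c\rangle\nu\in T_cX$. So no point of $Z_x$ is a point of outer density of $Z_x$. By Lebesgue's density theorem, $Z_x$ is null. ∎

### 5.2. Generic motions

Fix countable dense sets $D_K\subset\partial K$ and $D_L\subset\partial L$ of regular points. Call a boundary point *flat* if the domain coincides with a half-space near it. The sets $N_K,N_L$ of normals at flat points are countable.

Call $g\in G$ *generic* if it has the following four properties.

- **(G1)** $K$ and $gL$ have no common support element.
- **(G2)** No point reflection carries the germ of $K$ at a non-flat point of $D_K$ to a germ of $gL$. No point reflection carries the germ of $gL$ at a non-flat point of $gD_L$ to a germ of $K$.
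- **(G3)** If $\sigma_c\nu=g\mu$ with $\nu\in N_K$ and $\mu\in N_L$, then $c\notin Z_x\cup gZ_y$ for all $x\in D_K$, $y\in D_L$.
- **(G4)** For distinct pairs $(\nu,\mu),(\nu',\mu')\in N_K\times N_L$, we have $\langle\nu,g\mu'\rangle\ne\langle\nu',g\mu\rangle$.

**Lemma 5.3.** *Almost every $g$ is generic.*

*Proof.* The nearest-point projection onto $L$ is Lipschitz. It parametrizes the support elements of $L$, in a locally Lipschitz way, by the convex hypersurface $\{\operatorname{dist}(\cdot,L)=1\}$.

Fix a point $o$ and a unit tangent vector $e$ at $o$. Using local smooth sections of $g\mapsto g(o,e)$, we obtain countably many Lipschitz maps $\varphi$, from open subsets of $\mathbb R^{d-1}$ to $G$, such that the pairs $\varphi(w)(o,e)$ are exactly the support elements of $L$. Let $\psi$ denote the analogous maps for $K$. The stabilizer of $(o,e)$ in the full isometry group is $O(d-1)$, and
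$$\dim G=d+(d-1)+\dim O(d-1).\tag{8}$$

*(G1).* A motion violating (G1) has the form $\psi(w')R\varphi(w)^{-1}$ with $R\in O(d-1)$. This is a locally Lipschitz function of $\dim G-1$ parameters, so its image is null.

*(G2).* By symmetry, it suffices to treat one non-flat $x\in D_K$, with normal $\nu$. Take $(o,e)=(x,\nu)$. The directions of the segments in $K$ with midpoint $x$ form a linear subspace $V$ of the tangent hyperplane. Since $x$ is neither extreme nor flat,
$$1\le\dim V\le d-2.$$
For each $\varphi$, let $E$ be the set of $(w,R)$ such that $\varphi(w)R$ carries the germ of $K$ at $x$ to a germ of $L$. Agreement on an open ball of fixed radius is a closed condition, so $E$ is a Borel set. For fixed $w$, membership in $E$ prescribes the subspace $RV$. This confines $R$ to a null subset of $O(d-1)$. By Fubini's theorem, $E$ is null.

If $\sigma_c$ carries the germ of $K$ at $x$ to a germ of $gL$, then $g^{-1}\sigma_c=\varphi(w)R$ for some $\varphi$ and some $(w,R)\in E$. So $g$ lies in the image of $X\times E$ under
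$$(c,w,R)\mapsto\sigma_cR^{-1}\varphi(w)^{-1}.$$
By (8), this is a locally Lipschitz map between manifolds of equal dimension. It therefore sends the null set $X\times E$ to a null set.

*(G3).* By Lemma 5.2, $\{\sigma_c\nu:c\in Z_x\}$ is null in the manifold of unit spacelike vectors. Its preimage under the submersion $g\mapsto g\mu$ is null. For $c=gz$ with $z\in Z_y$, the relation reads $g^{-1}\nu=\sigma_z\mu$, and the same argument applies.

*(G4).* This follows from Lemma 5.1, since $\nu$ and $-\nu$ cannot both be normals of $K$.

Each condition involves only countably many null sets. ∎

**Lemma 5.4.** *Let $g$ be generic, and let the overlap $C=K\cap gL$ have a centre $c$. Put*
$$A=\partial K\cap\operatorname{int}gL,\qquad B=\partial(gL)\cap\operatorname{int}K.$$
*Then one of the following holds:*

(I) *$C$ is the region between two disjoint hyperplanes;*

(II) *$c\in Z_x$ for all $x\in D_K\cap A$, and $c\in gZ_y$ for all $y\in D_L$ with $gy\in B$.*

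*Proof.* By convexity, $c\in\operatorname{int}C$. By (G1), all smooth points of $\partial C$ lie in $A\cup B$. Call the points of $(D_K\cap A)\cup(gD_L\cap B)$ *test points*. They are smooth and dense in $\partial C$, and $\sigma_c$ sends each of them into $A\cup B$.

If a test point stays in its own part, $A$ or $B$, then $c$ lies in the corresponding set $Z_x$ or $gZ_y$. So (II) holds unless some test point changes parts.

A test point that changes parts is flat by (G2), and so is its image. It therefore lies on $\nu^\perp$ or $(g\mu)^\perp$ for some $(\nu,\mu)\in N_K\times N_L$ with $\sigma_c\nu=g\mu$. If this happens once, (G3) shows that all test points change parts. Any two of the resulting pairs satisfy
$$\langle\nu,g\mu'\rangle=\langle\nu,\sigma_c\nu'\rangle=\langle\sigma_c\nu,\nu'\rangle=\langle g\mu,\nu'\rangle,$$
so they coincide by (G4).

By density, $\partial C$ then lies in the two supporting hyperplanes $\nu^\perp$ and $(g\mu)^\perp$. Hence $C$ is the intersection of the two corresponding half-spaces. The hyperplanes are disjoint because $\nu+g\mu=-2\langle\nu,c\rangle c$ is timelike. This is (I). ∎

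### 5.3. Existence of asymmetric overlaps

**Proposition 5.5.** *Some overlap of $K,L$ is not centrally symmetric.*

*Proof.* Fix $x\in D_K$ and $y\in D_L$, with normals $\nu,\mu$. By Lemma 5.2, choose $\delta>0$ so that
$$Z_x'=Z_x\cap\{\eta_x<\delta\},\qquad Z_y'=Z_y\cap\{\eta_y<\delta\}$$
are countable. Let $g_0\in G$ send $(y,\mu)$ to $(x,-\nu)$. For every $c\in K\cap gL$,
$$\eta_x(c)\le\frac{\langle c,\nu+g\mu\rangle}{|\langle c,x\rangle|}.$$
The vectors $c/|\langle c,x\rangle|$, $c\in X$, form a bounded set, and $\nu+g\mu\to0$ as $g\to g_0$. The same reasoning applies to $\eta_y(g^{-1}c)$. So there is an open neighbourhood $\Omega_0$ of $g_0$ such that
$$\eta_x(c)<\delta,\quad \eta_y(g^{-1}c)<\delta\qquad\text{for all }g\in\Omega_0,\ c\in K\cap gL.\tag{9}$$

Let $\Omega$ be the open set of $g\in\Omega_0$ with
$$x\in\operatorname{int}gL,\qquad gy\in\operatorname{int}K,\qquad |\langle\nu,g\mu\rangle|<1.$$
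This set is non-empty. Indeed, let $R$ be a rotation about $x$, close to the identity, that turns $\nu$ through a small angle $\theta>0$. Let $\tau_t$ be the translation from $x$ in direction $\nu$, and take $g=\tau_tRg_0$ with $t>0$ small. The first two conditions hold because $x$ and $y$ are smooth. The third holds because $\langle\nu,g\mu\rangle=-\cosh t\cos\theta$.

The motions with $Z'_x\cap gZ'_y\ne\emptyset$ form a null set. Choose a generic $g\in\Omega$ outside it, and suppose that $K\cap gL$ has a centre. Alternative (I) of Lemma 5.4 fails, because the tangent hyperplanes at $x$ and $gy$ cross. Alternative (II) fails by (9). This is a contradiction. ∎

For Theorem 2 we need asymmetric overlaps that are also small.

**Proposition 5.6.** *Every compact overlap of $K,L$ is a Hausdorff limit of overlaps that are not centrally symmetric.*

*Proof.* Let $K\cap g_0L$ be a compact overlap. For $g$ near $g_0$, the set $K\cap gL$ is a compact overlap depending continuously on $g$. This follows from the persistence of interior points and the connectedness argument in Lemma 3.1.

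Suppose that all these overlaps are centrally symmetric. Their centres are their circumcentres, and so also depend continuously on $g$. By compactness, (II) holds for every generic $g$ near $g_0$. Replacing $g_0$ by a nearby generic motion and $L$ by $g_0L$, we may assume that $g_0$ is the identity and is generic. Let $C,c,A,B$ be as in Lemma 5.4 for $g=\mathrm{id}$.

Define linear subspaces of $T_cX$ by
$$T_K=\{v:\ \xi_v\text{ is tangent to }\partial K\text{ at all points of }D_K\cap A\},$$
$$T_L=\{v:\ \xi_v\text{ is tangent to }\partial L\text{ at all points of }D_L\cap B\}.$$
By continuity of normals, the tangency extends to all smooth points of $A$ and $B$ respectively.

We use the following fact. If $\xi_v$ is tangent to $\partial C$ at all smooth points in an open set $O$, then every orbit arc of $\xi_v$ in $O$ lies either in $C$ or outside $C$. Indeed, by the divergence theorem, the distributional derivative of $\mathbf 1_C$ along $\xi_v$ vanishes in $O$. This gives local invariance up to null sets, and hence exact local invariance, since $C$ is the closure of its interior.

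*Step 1: $T_K\cap T_L=0$.* Otherwise the fact applies with $O=X$. The compact set $C$ would then be invariant under a non-trivial group of translations.

*Step 2: $T_K+T_L=T_cX$.* Given $w\in T_cX$, choose $t_j\downarrow0$ and generic motions $g_j=\exp(t_j\xi_w)+o(t_j)$. Let $c_j$ be the centre of $K\cap g_jL$, and put $c_j'=g_j^{-1}c_j$. Both sequences tend to $c$, and
$$c_j-c_j'=t_jw+o(t_j).\tag{10}$$
Each $x\in D_K\cap A$ lies in $\operatorname{int}g_jL$ for large $j$, and then (II) gives $c,c_j\in Z_x$. By Lemma 5.2, every limiting direction of $c_j-c$ lies in $T_K$. Likewise, every limiting direction of $c'_j-c$ lies in $T_L$.

If $(c_j-c)/t_j$ were unbounded, (10) would give a common limiting direction, contrary to Step 1. So along a subsequence $(c_j-c)/t_j\to v\in T_K$, and then $v-w\in T_L$. Hence $w\in T_K+T_L$.

*Step 3: an extreme point.* By symmetry, assume $T_L\ne0$. Let $Y_K,Y_L$ be the complete totally geodesic subspaces through $c$ with tangent spaces $T_K,T_L$. Put
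$$\Phi(p)=\sinh\operatorname{dist}(p,Y_K)=|\pi p|,$$
where $\pi$ is the orthogonal projection onto the positive definite space $\operatorname{span}(c,T_K)^\perp$. Let $p$ maximize $\Phi$ on $C\cap Y_L$. Since $\Phi$ increases strictly along rays from $c$ in $Y_L$, we have $p\in\partial C$ and $\Phi(p)>0$.

We claim that $p\notin\overline B$. Otherwise, a limit of normals at points of $D_L\cap B$ gives a normal $\mu$ of $L$ at $p$ with $\langle\xi_vp,\mu\rangle=0$ for all $v\in T_L$. Take for $v$ the direction from $c$ to $p$. Then $\xi_vp$ is tangent to the geodesic $cp$, so this geodesic lies in a supporting hyperplane of $L$. This contradicts $c\in\operatorname{int}L$.

Choose an open ball $O$ about $p$ that misses $B$. All smooth points of $\partial C\cap O$ lie in $A$, so $\partial C\cap O\subset\partial K$. The connected set $O\cap\operatorname{int}K$ meets $\operatorname{int}C$ and misses $\partial C$. Hence $C\cap O=K\cap O$.

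Consider the map
$$T_K\times Y_L\to X,\qquad (v,q)\mapsto\exp(\xi_v)q.$$
It is a local diffeomorphism at $(0,p)$. This follows from Steps 1 and 2, because $\xi_vp\equiv-\langle p,c\rangle v$ modulo $\operatorname{span}(c,T_L)$, and this span contains $T_pY_L$. For $v\in T_K$, the isometry $\exp(\xi_v)$ preserves $Y_K$, and hence $\Phi$. By the fact above, for $(v,q)$ near $(0,p)$ we have $\exp(\xi_v)q\in C$ if and only if $q\in C$. Therefore $p$ is a local maximum of $\Phi$ on $K$.

But $p$ is not extreme, so it is the midpoint of segments $[p_-,p_+]\subset K$ of arbitrarily small length $2s>0$. By (1),
$$\Phi(p_-)+\Phi(p_+)\ge|\pi(p_-+p_+)|=2\cosh(s)\,\Phi(p)>2\Phi(p).$$
This contradicts local maximality. ∎

## 6. Proofs of Theorems 1 and 2

*Proof of Theorem 2.* The parenthetical statement is part of Proposition 3.2. Suppose that arbitrarily small overlaps exist and that all sufficiently small ones are centrally symmetric. By Lemma 4.1 for $k\ge0$, and by Proposition 5.6 for $k=-1$, one of the domains has an extreme point. Proposition 3.2 now gives (U).

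Conversely, domains satisfying (U) meet the regularity assumptions quoted in Section 1. So [3, Theorem 1] shows that their small overlaps are centrally symmetric. ∎

*Proof of Theorem 1.* Two congruent balls are interchanged by the reflection in a midpoint of their centres. Two parallel slabs overlap in a slab. For two non-parallel slabs, any common point of their middle hyperplanes is a centre of the overlap.

Conversely, suppose that all overlaps are centrally symmetric. If one domain has an extreme point, both are $C^2_+$ by Proposition 3.2. They are then congruent balls by [3, Theorem 2], quoted in Section 1. If neither has an extreme point, Proposition 5.5 excludes $H^d$, and Proposition 4.2 gives two hemispheres or two slabs. ∎

## 7. Proof of Theorem 3

We count lines as hypercycles. A *base vector* of a hypercycle is either of the two unit spacelike normals of its base line. Each domain has countably many boundary components, and hence countably many base vectors.

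At most two components of one domain share a base line. Indeed, a perpendicular to that line crosses all of them transversally, and by convexity it has at most two such crossings. By symmetry, it therefore suffices to derive a contradiction from two components $M_1,M_2$ of $\partial L$ with base vectors $b_1\ne\pm b_2$.

Let $\Omega$ be the open set of $g\in G$ such that both $gM_1$ and $gM_2$ meet $\operatorname{int}K$. It is non-empty, since $\operatorname{int}K$ contains arbitrarily long segments. It is not dense, since $K$ and $L$ lie in half-planes, which can be moved far apart. So $\partial\Omega$ separates the connected three-dimensional manifold $G$.

Suppose that $gL\subset K$ for all $g\in\Omega$. For $g\in\partial\Omega$, some $gM_i$ then lies in $\partial K$, so $gb_i$ is a base vector of $K$. This confines the closed set $\partial\Omega$ to countably many smooth curves. Such a set has dimension at most one and cannot separate $G$. Hence the open set
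$$\Omega'=\{g\in\Omega:\ gL\not\subset K\}$$
is non-empty.

By Lemma 5.1 and analyticity, we can choose $g\in\Omega'$ so that the following hold for all base vectors $a,a'$ of $K$ and $b,b'$ of $L$.

1. The vectors $a,gb_1,gb_2$ are linearly independent.
2. $\langle a,gb\rangle$ is not the product of two base vectors of $K$, or of two base vectors of $L$.
3. $\langle a,gb\rangle=\langle a',gb'\rangle$ only if $(a',b')=\pm(a,b)$.

The set $\operatorname{int}gL$ meets both $\operatorname{int}K$ and the complement of $K$, so it meets $\partial K$. Thus the boundary of the overlap $C=K\cap gL$ contains arcs of $gM_1$, of $gM_2$, and of a component $M$ of $\partial K$. Let $a$ be a base vector of $M$.

Let $s$ be an isometry preserving $C$. The image of each of the three arcs has infinitely many points on one of the countably many components of $\partial K$ or $\partial(gL)$. Distinct hypercycles share at most two points. So $s$ maps each of $M,gM_1,gM_2$ onto such a component.

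Since $s$ preserves the Lorentz product, conditions 2 and 3 give signs $\varepsilon_i$ with
$$\{sa,\ sgb_i\}=\{\varepsilon_ia,\ \varepsilon_igb_i\},\qquad i=1,2.$$
By condition 1, this forces $sa=\varepsilon a$ with $\varepsilon=\varepsilon_1=\varepsilon_2$, and then $sgb_i=\varepsilon gb_i$. Hence $s=\varepsilon I$. Since $s$ preserves $H^2$, we have $\varepsilon=1$. So $C$ has no non-trivial symmetry, which contradicts the hypothesis. ∎

## References

[1] R. High, *Characterization of a disc, Solution to problem 1360 (posed by P. R. Scott)*, Math. Magazine **64** (1991), 353–354.

[2] J. Jerónimo-Castro, E. Makai, Jr., *Pairs of convex bodies in $S^d$, $\mathbb R^d$ and $H^d$, with symmetric intersections of their congruent copies*, arXiv:1601.04494.

[3] J. Jerónimo-Castro, E. Makai, Jr., *Ball characterizations in spaces of constant curvature*, Studia Sci. Math. Hungar. **55** (2018); arXiv:1708.01510.

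[4] J. Jerónimo-Castro, E. Makai, Jr., *Ball characterizations in planes and spaces of constant curvature, I*, arXiv:2406.10055.

[5] J. Jerónimo-Castro, E. Makai, Jr., *Ball characterizations in planes and spaces of constant curvature, II*, arXiv:2407.13396.

[6] R. T. Rockafellar, R. J.-B. Wets, *Variational Analysis*, Springer, 1998.

Theorem and problem numbers in [3]–[5] refer to the arXiv versions.
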